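# A short proof that one-sided branching implies left orderability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that a closed orientable irreducible 3-manifold with a co-orientable taut foliation with one-sided branching has left-orderable fundamental group. We give a short, direct proof. Each leaf in the universal cover defines a partial left order on the group. A sufficiently high leaf gives a sign to any prescribed finite set of nontrivial elements, so a limit of these partial orders is total. The proof uses no blow-ups, ends or germs.

## 1. Introduction

A group is *left orderable* if it has a total order invariant under left multiplication. We reprove the following theorem.

**Theorem 1** (Zhao [Z1]). *Let $M$ be a connected, closed, orientable, irreducible 3-manifold that admits a co-orientable taut foliation with one-sided branching. Then $\pi_1(M)$ is left orderable.*

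### Previous work

Zhao's proof is the only one I know in the literature, and it is the one quoted in the recent paper [Z2]. It has four parts.

1. Show that the leaf space has a unique end in one direction.
2. Blow up a leaf, and use an action of its fundamental group on an interval to build a new action of $\pi_1(M)$ with a free orbit approaching that end.
3. Use this action to embed $\pi_1(M)$ in the group $\mathcal G_\infty$ of germs at $+\infty$ of orientation-preserving homeomorphisms of $\mathbb R$.
4. Apply Navas's theorem that $\mathcal G_\infty$ is left orderable [M, Proposition 2.2]. This is proved by an inductive choice of signs along several sequences, followed by a compactness argument.

One can shorten this proof by quoting stronger results. By Boyer, Rolfsen and Wiest [BRW, Theorem 1.1], it suffices to find a nontrivial left-orderable quotient of $\pi_1(M)$. This removes part 2, but brings in Scott's compact core theorem, the irreducibility of covering spaces and the Burns–Hale theorem.

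There are also related algebraic results. Kopytov proved that a group with a left-invariant semilinear, or tree-like, partial order is left orderable (see [KM] and the account in [SX, §3]). Shi and Xu obtain a left-orderable quotient from a semilinear preorder [SX, Proposition 3.2], again by an induction on signs and compactness.

### What is new

The contribution is a proof that uses none of these results and works with the original action on the leaf space. The point is that **one leaf suffices to choose consistent signs for any finite set of nontrivial elements**. There is then no need to construct a homomorphism, control its kernel, find an orbit approaching an end, or induct on signs.

The proof has four steps, all proved below. Step 1 is an elementary property of the leaf space that Zhao also uses. Step 4 is the classical compactness argument that already underlies Navas's theorem [M, Proposition 2.1]. Everything else in the earlier proof is replaced by Steps 2 and 3, which take a few lines each. The argument also gives a stronger statement, which applies to foliations with any type of branching (Theorem 2).

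The two middle steps have precedents. Step 2 is a leaf-space version of a conjugation argument for semilinear orders, found in the proof of [SX, Proposition 3.2]. Step 3 is the usual lexicographic construction. It breaks ties with an order on a leaf group, which is also the purpose of Zhao's blow-up.

## 2. Definitions and classical facts

Let $\mathcal F$ be a co-oriented taut foliation of a connected, closed, orientable, irreducible 3-manifold $M$. Put $G=\pi_1(M)$, and let $L$ be the leaf space of the lifted foliation of the universal cover. We use only the following two facts, both of which are also used in [Z1].

**(A) The leaf space** ([HR], [P]; see [C, §4.7]). The space $L$ is an oriented, connected, simply connected 1-manifold, possibly non-Hausdorff. The group $G$ acts on it by orientation-preserving homeomorphisms. Write $x<y$ if there is a positively oriented embedded arc from $x$ to $y$. This is a $G$-invariant strict partial order.

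**(B) The stabilizer $G_x$ of each $x\in L$ is left orderable.** The leaves of $\mathcal F$ are $\pi_1$-injective by Novikov's theorem [C, Theorem 4.35], so $G_x$ is the fundamental group of a leaf. The leaves are orientable, and the fundamental group of a connected orientable surface is left orderable [BRW, Theorem 1.4].

We count the trivial group as left orderable. This does not affect Theorem 1, since a closed transversal to a taut foliation is homotopically nontrivial.

Points $x,y\in L$ are *comparable* if $x\le y$ or $y\le x$. The foliation has *one-sided branching* if $L\not\cong\mathbb R$ and, after possibly reversing the co-orientation,

$$
\text{for all } u,v\in L \text{ there is } w\in L \text{ with } u<w \text{ and } v<w. \tag{$*$}
$$

By transitivity, every finite subset of $L$ then has a strict upper bound.

A *cone* in a group is a subset $P$ that is closed under multiplication and does not contain $1$. We say that $P$ *decides* $g$ if $g\in P$ or $g^{-1}\in P$. These cannot both hold. A group is left orderable exactly when some cone decides every $g\ne1$: the order and the cone correspond by the rule $f\prec g\iff f^{-1}g\in P$.

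## 3. Proof of Theorem 1

**Step 1.** *If $a<c$ in $L$, then any two points of $\{b : a<b<c\}$ are comparable.*

Let $a<b<c$. Let $U$ be an open interval around $b$, and let $V$ be the open set $L\setminus\{b\}$. Since $H_1(L)=0$, the Mayer–Vietoris map
$$H_0(U\cap V)\to H_0(U)\oplus H_0(V)$$
is injective. Hence the two halves of $U\setminus\{b\}$ lie in different path components of $V$. The positive arcs from $a$ to $b$ and from $b$ to $c$, with $b$ deleted, join $a$ to the lower half and $c$ to the upper half. So every path from $a$ to $c$ passes through $b$. A single positive arc from $a$ to $c$ therefore contains all such points $b$, and any two of them are comparable.

**Step 2.** *For every finite $S\subset G$, some $x\in L$ is comparable with $gx$ for all $g\in S$.*

Fix $a\in L$. By $(*)$, choose $x$ strictly above $a$ and all the points $g^{-1}a$ with $g\in S$. For each $g\in S$, both $x$ and $gx$ are then strictly above $a$. By $(*)$, both are strictly below some $c$. They are comparable by Step 1.

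**Step 3.** *For every $x\in L$, there is a cone $P_x\subset G$ that decides each $g\neq1$ for which $gx$ is comparable with $x$.*

By (B), choose a cone $Q_x\subset G_x$ that decides every nontrivial element of $G_x$. Put
$$P_x=\{g\in G: gx>x\}\cup Q_x .$$
Clearly $1\notin P_x$. If $g,h\in P_x$, then
$$ghx\ge gx\ge x.$$
If either inequality is strict, then $gh\in P_x$. Otherwise $g$ and $h$ both fix $x$, so both lie in $Q_x$, and so does $gh$. Thus $P_x$ is a cone.

Now let $g\ne1$. If $gx>x$, then $g\in P_x$. If $gx<x$, then $g^{-1}x>x$, so $g^{-1}\in P_x$. If $gx=x$, then $Q_x$ decides $g$.

**Step 4.** *Pass to a limit.*

The group $G$ is countable, so list its nontrivial elements as $g_1,g_2,\dots$. By Steps 2 and 3, for each $n$ there is a cone $P_n$ that decides $g_1,\dots,g_n$. By a diagonal argument, choose a subsequence $(P_{n_j})$ along which, for each $g\in G$, the truth value of "$g\in P_{n_j}$" is eventually constant. Put
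$$P=\{g\in G: g\in P_{n_j}\text{ for all large } j\}.$$
Then $P$ is a cone, because each $P_{n_j}$ is. Every $g\ne1$ is decided by $P_{n_j}$ for all large $j$, and hence by $P$. So $G$ is left orderable. ∎

## 4. A stronger statement

The branching hypothesis was used only in Step 2. Steps 3 and 4 alone give a restriction on all co-oriented taut foliations of a given manifold at once, including those with two-sided branching.

**Theorem 2.** *Let $M$ be a connected, closed, orientable, irreducible 3-manifold whose fundamental group is not left orderable. Then there is a finite set $S\subset\pi_1(M)$ with the following property. For every co-oriented taut foliation of $M$ and every point $x$ of its leaf space $L$, some $g\in S$ sends $x$ to a point incomparable with $x$.*

*Proof.* If each finite set of nontrivial elements were decided by some cone, the argument of Step 4 would give a left order. So there is a finite set $S\subset\pi_1(M)\setminus\{1\}$ such that no cone decides all its elements. This set depends only on the group. If some foliation had a point $x\in L$ comparable with $gx$ for all $g\in S$, then the cone $P_x$ of Step 3 would decide all of $S$, a contradiction. ∎
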